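\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage[algo2e,ruled,vlined]{algorithm2e}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calZ}{\mathcal{Z}}
\newcommand{\Ber}{\mathbf{Ber}}
\newcommand{\Bin}{\mathbf{Bin}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HS}{\mathsf{H}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\NotPrior}{\texttt{NotPrior}}

\title{Optimal Privacy Bounds \\ for the Target-Charging Technique}
\author{Claude}
\date{Autonomous unpublished manuscript}

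\begin{document}
\maketitle

\begin{abstract}
The Target-Charging Technique (TCT) of Cohen and Lyu bounds the privacy cost of adaptive differentially private computations in terms of the number of outputs that land in designated \emph{targets}. We determine this cost exactly, for all values of the parameters. The optimal bound is an explicit formula for a class of targets that contains the original one, and also for the widely used \NotPrior{} targets. For the original class itself it is given by an efficient recursion. We further show that revising a conditional release costs nothing, which closes a factor-two gap left open for private selection. We also obtain the exact privacy of one-shot top-$k$ selection, and the optimal R\'enyi charge per hit when parameters are chosen adaptively.
\end{abstract}

\section{Introduction}

An analyst who works with a sensitive dataset often runs many differentially private (DP) algorithms~\cite{DMNS06}, and most of them return an expected answer. Composition theorems~\cite{DRV10} charge for every run. The sparse vector technique~\cite{DNRRV09} charges only for positive answers, but is restricted to threshold tests on Lipschitz functions. Related charging arguments appear in~\cite{GLMRT10,KMS21}.

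The Target-Charging Technique of Cohen and Lyu~\cite{CL23} removes this restriction. Each $\eps$-DP algorithm comes with a set of outcomes, its target, whose effectiveness is measured by a number $q\in(0,1]$. The interaction ends when $\tau$ outputs have hit their targets. Their main theorem~\cite[Theorem~B.4]{CL23} states that, for all $\alpha,\delta>0$, the interaction is DP with parameters
\begin{equation}\label{eq:CL}
\big(r\eps,\ \gamma+\delta^*\big)\qquad\text{and}\qquad
\Big(\tfrac12 r\eps^2+\eps\sqrt{2r\ln(1/\delta)},\ \gamma+\delta+\delta^*\Big).
\end{equation}
Here $r=(1+\alpha)\tau/q$, $\delta^*=\exp(-\frac{\alpha^2\tau}{2(1+\alpha)})$, and $\gamma$ bounds the sum of the additive privacy parameters of the calls.\footnote{We include the factor $2$ under the root. It appears in the composition lemma of~\cite{CL23} and is omitted in the printed theorem.} TCT has since been used for query release~\cite{PREM25,NT26} and for heavy-node classification~\cite{BCXY26}. A success-charged composition lemma in the same spirit underlies recent work on synthetic graphs~\cite{EKK26}. To our knowledge, none of these works determines the optimal privacy parameters of TCT.

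The proof of~\eqref{eq:CL} bounds the number of accesses to the data by a tail inequality and then applies composition. Both steps are lossy, especially when $\tau$ is not much larger than $\ln(1/\delta)$. For ordinary composition, such losses were eliminated by the optimal theorem of Kairouz, Oh and Viswanath~\cite{KOV15}. That theorem does not settle target charging, where the number of accesses is correlated with the privacy loss and the analyst can steer this correlation.

\emph{Private selection} suffers a further loss. The one-shot algorithm runs each of $m$ private candidates once and reports the best $k$ results. Its analysis in~\cite{CL23} doubles the privacy parameter of the candidates, and whether this can be avoided is posed there as an open question (Remark~I.2). Other methods for selection and testing with general private algorithms~\cite{LT19,PS22,CLNSS23,CHU26} use repeated or randomized invocations, so they analyze different procedures.

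We therefore ask for the optimal composition theorem for target charging. What is the least $\delta'$ for which TCT is $(\eps',\delta')$-DP, and what do revisions and selections add to it?

\section{Overview of Contributions}

We consider the targets of~\cite{CL23} and a relaxation in which a minimum is replaced by an average. We write $\approx_\eps$ for $(\eps,0)$-indistinguishability.

\begin{definition}[Targets]\label{def:target}
A set $\top$ of outcomes is a \emph{$q$-target with $(\eps,\delta)$} of an algorithm $\calA$ if, for all neighboring $D^0,D^1$, there are $p\in[0,1]$ and distributions $\bC,\bB^0,\bB^1,\bE^0,\bE^1$ with
\[
\calA(D^b)\equiv(1-\delta)\big(p\,\bC+(1-p)\,\bB^b\big)+\delta\,\bE^b\quad(b=0,1),\qquad \bB^0\approx_\eps\bB^1,
\]
and $\min\{\bB^0(\top),\bB^1(\top)\}\ge q$. It is a \emph{mean $q$-target} if the last condition is weakened to $\frac12(\bB^0(\top)+\bB^1(\top))\ge q$.
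\end{definition}

Algorithm~\ref{alg:tct} is the TCT interaction, with an optional limit $m$ on the number of calls. Its condition on the $\delta_i$ holds whenever $\sum_i\delta_i\le\gamma$. The \emph{privacy profile} of the algorithm maps $\eps'\ge0$ to the least $\delta'$ such that the transcript is $(\eps',\delta')$-DP for every analyst.

\begin{algorithm2e}[ht]
\caption{Target Charging}\label{alg:tct}
\DontPrintSemicolon
\KwIn{Dataset $D$; $\eps>0$; $q\in(0,1]$; hit limit $\tau\ge1$; call limit $m\in\mathbb N\cup\{\infty\}$; $\gamma\in[0,1)$.}
\For{$i=1,\dots,m$}{
\textbf{Receive} $\calA_i$ and a (mean) $q$-target $\top_i$ of $\calA_i$ with $(\eps,\delta_i)$\;
\lIf{$\prod_{l\le i}(1-\delta_l)<1-\gamma$}{\textbf{Halt}}
\textbf{Publish} $r_i\gets\calA_i(D)$\;
\lIf{$|\{l\le i: r_l\in\top_l\}|=\tau$}{\textbf{Halt}}
}
\end{algorithm2e}

Throughout, we set
\[
u=\frac{e^\eps}{1+e^\eps},\qquad v=\frac1{1+e^\eps},\qquad a_q=\min\{2q,1\},\qquad c_q=2q-a_q .
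\]
For an integer $j\ge0$, define
\begin{equation}\label{eq:F}
F_q(j\eps)=(u-v)\!\!\sum_{\substack{N\ge0\\ n:=j+2N<m}}\!\! u^{j+N}v^N\sum_{i=0}^N\left[\binom ni-\binom n{i-1}\right]\Pr\big[\Bin(i,a_q)+\Bin(n-i,c_q)<\tau\big],
\end{equation}
where the two binomial variables are independent and $\binom n{-1}=0$. Between consecutive multiples of $\eps$, we extend $F_q(\eps')$ as an affine function of $e^{\eps'}$.

\begin{theorem}[Optimal privacy with mean targets]\label{thm:mean}
For all values of the parameters, the privacy profile of Algorithm~\ref{alg:tct} with mean $q$-targets is exactly $\gamma+(1-\gamma)F_q(\eps')$.
\end{theorem}

Every $q$-target is a mean $q$-target. The theorem thus has a weaker hypothesis than~\eqref{eq:CL}, and its conclusion cannot be improved. For $q=1$ it is the optimal composition theorem of~\cite{KOV15}.

The stronger hypothesis of a $q$-target gives some more privacy, and we determine how much. Let
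\[
\hat q=\min\Big\{\frac q{2v},\ 1-\frac{1-q}{2u}\Big\},\qquad
\calZ_q=\{(c_q,a_q),(a_q,c_q)\},\qquad \calZ^*_q=\calZ_{\hat q}\cup\{(q,q)\}.
\]
Then $q\le\hat q\le\frac{1+e^\eps}2q$. For $s\in\mathbb Z$, let $V_{0,n}(s)=V_{t,0}(s)=(1-e^{\eps'-\eps s})_+$, and for $t,n\ge1$ let
\begin{equation}\label{eq:V}
\begin{split}
V_{t,n}(s)=\max_{(z_+,z_-)\in\calZ^*_q}\Big\{\ &u\big[z_+V_{t-1,n-1}(s+1)+(1-z_+)V_{t,n-1}(s+1)\big]\\
{}+{}&v\big[z_-V_{t-1,n-1}(s-1)+(1-z_-)V_{t,n-1}(s-1)\big]\Big\}.
\end{split}
\end{equation}
Put $G_q(\eps')=V_{\tau,m}(0)$, taking the limit when $m=\infty$.

\begin{theorem}[Optimal privacy with $q$-targets]\label{thm:min}
For all values of the parameters, the privacy profile of Algorithm~\ref{alg:tct} with $q$-targets is exactly $\gamma+(1-\gamma)G_q(\eps')$. Moreover,
\[
F_{\hat q}\le G_q\le F_q\qquad\text{and}\qquad 0\le V_{\tau,\infty}(0)-V_{\tau,n}(0)\le\Pr[\Bin(n,q)<\tau].
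\]
\end{theorem}

For finite $m$ the recursion takes $O(\tau m^2)$ operations. For $m=\infty$, a horizon of $O((\tau+\ln(1/\eta))/q)$ gives additive error $\eta$.

The proofs are in Sections~\ref{sec:game} and~\ref{sec:solve}. We build on the simulation of~\cite{CL23} and on the reduction to randomized response of~\cite{KOV15,MV16}. We show that TCT is equivalent to a game in which a player guesses the steps of a biased random walk and is charged for wrong guesses. The optimal $\delta'$ at $\eps'=j\eps$ is proportional to the expected number of visits of the walk to level $j$. Given a visit at time $n$, the steps are ordered like a shuffled deck of red and black cards, and the best guess is the color that is in the majority among the remaining cards. This guess always points toward $j$. Hence one strategy is optimal for all $n$ at once, which yields~\eqref{eq:F}.

The card game is classical~\cite{BH57,DG81,KP01,KP23}, and we claim no novelty for the count that we need from it (Lemma~\ref{lem:cards}). A recursion for optimal adaptive composition was used earlier in~\cite{DDR20}, for exponential mechanisms.

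\subsection{\texttt{NotPrior} targets}

A \NotPrior{} target consists of all outcomes but one. It covers private testing, and is a $v$-target by~\cite{CL23}. We show in Section~\ref{sec:notprior} that it is a mean $\frac12$-target for every $\eps$, and that this description loses nothing.

\begin{corollary}[Optimal privacy with \NotPrior{} targets]\label{cor:notprior}
With $(\eps,\delta_i)$-DP algorithms and \NotPrior{} targets, the privacy profile of Algorithm~\ref{alg:tct} is exactly $\gamma+(1-\gamma)F_{1/2}(\eps')$, where
\[
F_{1/2}(j\eps)=(u-v)\sum_{N\ge0:\ j+2N<m}\binom{j+2N}{\min\{N,\tau-1\}}u^{j+N}v^N .
\]
For $\gamma=0$, Boolean tests attain this bound.
\end{corollary}

\subsection{Conditional Release with Revisions}

A \emph{conditional release} of an $(\eps,\delta_i)$-DP algorithm $\calA$ stores $r\gets\calA(D)$. It publishes $r$ and counts a hit if $r$ lies in a given target, and publishes $\bot$ otherwise. A later \emph{revision} adds a disjoint set to the target, and again publishes $r$ and counts a hit if $r$ lies in the added set. A conditional release counts as one call. Revisions are not counted as calls and may be made at any time before the $\tau$th hit. In~\cite{CL23}, each revision is treated as a $2\eps$-DP computation.

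\begin{theorem}[Revisions are free]\label{thm:revise}
The profile in Corollary~\ref{cor:notprior} is unchanged if the analyst may also make conditional releases and revise them. The same holds in Theorem~\ref{thm:mean} for $q\le\frac12$ and in Theorem~\ref{thm:min} for $q\le v$.
\end{theorem}

The proof is in Section~\ref{sec:revise}. A stored result depends on the data through a single noisy bit, and the simulator can postpone reading that bit until one of its two values would cause a hit.

\subsection{Private Top-$k$ Selection}

One-shot top-$k$ selection draws a solution and a real score from each of $m\ge k$ candidates. It reports the $k$ best triples (index, solution, score), breaking ties by index. For $g\in\{\pm1\}^m$, let $w_n$ be the number of entries $-1$ among $g_1,\dots,g_n$, and define
\begin{equation}\label{eq:K}
K_g(j\eps)=(u-v)\sum_{\substack{N\ge0\\ n:=j+2N<m}}u^{j+N}v^N\sum_{i:\ N+w_n-2i<k}\binom{w_n}i\binom{n-w_n}{N-i}.
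\end{equation}
We interpolate $K_g$ in the same way as $F_q$.

\begin{theorem}[Optimal privacy of one-shot selection]\label{thm:topk}
Let $\gamma=1-\prod_{i=1}^m(1-\delta_i)$.
\begin{enumerate}
\item Over all $(\eps,\delta_i)$-DP candidates, the privacy profile of one-shot top-$k$ selection is exactly $\gamma+(1-\gamma)\max_gK_g(\eps')$.
\item We have $\max_gK_g\le F_{1/2}$ with $\tau=k$, and equality holds for $k=1$.
\item Theorem~\ref{thm:revise} still holds if the analyst may also make selections. A top-$k$ selection counts as one call per candidate and as $k$ hits, and is admitted only if these fit within the limits.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:selection}. The maximum over $g$ is a longest-path problem on the $O(m^2)$ pairs $(n,w_n)$. Part~3 answers the question of~\cite[Remark~I.2]{CL23}: a top-$1$ selection costs one \NotPrior{} hit of an $\eps$-DP algorithm. For a single top-$1$ selection among arbitrarily many $\eps$-DP candidates, the optimal guarantee at $\eps'=j\eps$ is
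\[
\delta'=\frac{(u-v)\,u^j}{1-uv}.
\]
For example, when $\eps=0.1$ and $\delta'=10^{-6}$, the optimal $\eps'$ lies between $1.7$ and $1.8$. The value obtained from~\eqref{eq:CL} with $2\eps$-DP revisions exceeds $9$.

\subsection{Adaptively chosen parameters}

The analysis of calls with different parameters $(\eps_i,q_i)$ was left for future work in~\cite{CL23}. Computing the exact profile is then \#P-hard already for ordinary composition~\cite{MV16}. We give the optimal answer for R\'enyi divergence~\cite{Mir17}. Fix $\lambda>0$ and define the \emph{price}
\[
\kappa(\eps,q)=-\ln\left(1-\frac{(e^{\lambda\eps}-1)(e^{(\lambda+1)\eps}-1)}{a_q+c_q\,e^{(2\lambda+1)\eps}}\right),
\]
which is $\infty$ if the argument of the logarithm is not positive. When $(\lambda+1)\eps/\sqrt q\to0$, the price is asymptotic to $\lambda(\lambda+1)\eps^2/(2q)$.

\begin{theorem}[Optimal price of a hit]\label{thm:renyi}
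Let the analyst choose $(\eps_i,q_i,\delta_i)$ adaptively. A hit costs $\kappa(\eps_i,q_i)$ for a mean $q_i$-target, $\kappa(\eps_i,\hat q_i)$ for a $q_i$-target, and $\kappa(\eps_i,\frac12)$ for a conditional release, revision or selection. Admit an operation only if it cannot bring the total cost above $B$, and keep $\prod_i(1-\delta_i)\ge1-\gamma$.
\begin{enumerate}
\item The transcript is $\big(\frac{B+\ln(1/\delta)}\lambda,\ \gamma+(1-\gamma)\delta\big)$-DP for all $\delta\in(0,1)$. If $\gamma=0$, its R\'enyi divergence of order $1+\lambda$ on neighboring datasets is at most $B/\lambda$.
\item The prices cannot be lowered. For Algorithm~\ref{alg:tct} with $m=\infty$ and $\gamma=0$, the supremum of this divergence is $\tau\kappa(\eps,q)/\lambda$ with mean $q$-targets and $\tau\kappa(\eps,\hat q)/\lambda$ with $q$-targets.
\end{enumerate}
\end{theorem}

The proof (Section~\ref{sec:renyi}) applies the supermartingale method used for R\'enyi filters~\cite{FZ21} to our game.

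\subsection{The overhead per hit}

The formulas simplify in the limit of many hits, where the guarantee becomes Gaussian differential privacy~\cite{DRS22}. Let $\Phi$ be the standard normal distribution function.

\begin{corollary}[Gaussian limit]\label{cor:gauss}
Let $m=\infty$, $\eps\to0$, $\tau\to\infty$ and $\tau\eps^2/q\to\mu^2\in(0,\infty)$. For each fixed $\eps'\ge0$, both $F_q(\eps')$ and $G_q(\eps')$ tend to
\[
\Phi\Big(\frac\mu2-\frac{\eps'}\mu\Big)-e^{\eps'}\Phi\Big(-\frac\mu2-\frac{\eps'}\mu\Big).
\]
So does the profile of top-$k$ selection among at least $3k$ pure $\eps$-DP candidates, when $\eps\to0$ and $2k\eps^2\to\mu^2$.
\end{corollary}

The proof is in Section~\ref{sec:gauss}. It shows that the overhead $1/q$ in~\cite{CL23} is necessary. For selection, the correct parameter is $\eps\sqrt{2k}$, half of what the analysis with $2\eps$-DP revisions gives.

\subsection*{Conclusion}
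We obtained the optimal privacy guarantees of target charging, of conditional release with revisions, and of one-shot selection. The algorithms are unchanged, so existing applications can use the new bounds directly. We do not know a closed form for $G_q$ in general, or for the maximum in Theorem~\ref{thm:topk} when $k>1$, although both can be computed in polynomial time. For adaptively chosen parameters, our optimality claim concerns R\'enyi divergence only.

\begin{thebibliography}{DNRRV09}
\small
\bibitem[BCXY26]{BCXY26} E.~Bao, G.~Cormode, X.~Xiao and T.~Yu. BetweenCut: Private heavy-node classification with doubly logarithmic error in tree height. arXiv:2610.10075, 2026.
\bibitem[BH57]{BH57} D.~Blackwell and J.~L.~Hodges. Design for the control of selection bias. \emph{Ann. Math. Statist.}, 1957.
\bibitem[CHU26]{CHU26} A.~Chaturvedi, M.~Henzinger and J.~Upadhyay. Near-optimal generalized private testing. arXiv:2605.21601, 2026.
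\bibitem[CL23]{CL23} E.~Cohen and X.~Lyu. The target-charging technique for privacy analysis across interactive computations. In \emph{NeurIPS}, 2023. Numbering follows arXiv:2302.11044.
\bibitem[CLNSS23]{CLNSS23} E.~Cohen, X.~Lyu, J.~Nelson, T.~Sarl\'os and U.~Stemmer. Generalized private selection and testing with high confidence. In \emph{ITCS}, 2023.
\bibitem[DDR20]{DDR20} J.~Dong, D.~Durfee and R.~Rogers. Optimal differential privacy composition for exponential mechanisms. In \emph{ICML}, 2020.
\bibitem[DG81]{DG81} P.~Diaconis and R.~Graham. The analysis of sequential experiments with feedback to subjects. \emph{Ann. Statist.}, 1981.
\bibitem[DMNS06]{DMNS06} C.~Dwork, F.~McSherry, K.~Nissim and A.~Smith. Calibrating noise to sensitivity in private data analysis. In \emph{TCC}, 2006.
\bibitem[DNRRV09]{DNRRV09} C.~Dwork, M.~Naor, O.~Reingold, G.~Rothblum and S.~Vadhan. On the complexity of differentially private data release. In \emph{STOC}, 2009.
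\bibitem[DRS22]{DRS22} J.~Dong, A.~Roth and W.~Su. Gaussian differential privacy. \emph{J. R. Stat. Soc. B}, 2022.
\bibitem[DRV10]{DRV10} C.~Dwork, G.~Rothblum and S.~Vadhan. Boosting and differential privacy. In \emph{FOCS}, 2010.
\bibitem[EKK+26]{EKK26} M.~Eli\'a\v{s}, G.~Kamath, J.~Kulkarni, et al. Polynomial-time differentially private synthetic graph release with nearly-linear additive error. arXiv:2611.06670, 2026.
\bibitem[FZ21]{FZ21} V.~Feldman and T.~Zrnic. Individual privacy accounting via a R\'enyi filter. In \emph{NeurIPS}, 2021.
\bibitem[GGK+25]{PREM25} B.~Ghazi et al. PREM: Privately answering statistical queries with relative error. arXiv:2502.14809, 2025.
\bibitem[GLMRT10]{GLMRT10} A.~Gupta, K.~Ligett, F.~McSherry, A.~Roth and K.~Talwar. Differentially private combinatorial optimization. In \emph{SODA}, 2010.
\bibitem[KMS21]{KMS21} H.~Kaplan, Y.~Mansour and U.~Stemmer. The sparse vector technique, revisited. In \emph{COLT}, 2021.
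\bibitem[KOV15]{KOV15} P.~Kairouz, S.~Oh and P.~Viswanath. The composition theorem for differential privacy. In \emph{ICML}, 2015.
\bibitem[KP01]{KP01} A.~Knopfmacher and H.~Prodinger. A simple card guessing game revisited. \emph{Electron. J. Combin.} 8(2), R13.
\bibitem[KP23]{KP23} M.~Kuba and A.~Panholzer. On card guessing with two types of cards. arXiv:2303.04609, 2023.
\bibitem[LT19]{LT19} J.~Liu and K.~Talwar. Private selection from private candidates. In \emph{STOC}, 2019.
\bibitem[Mir17]{Mir17} I.~Mironov. R\'enyi differential privacy. In \emph{CSF}, 2017.
\bibitem[MV16]{MV16} J.~Murtagh and S.~Vadhan. The complexity of computing the optimal composition of differential privacy. In \emph{TCC}, 2016.
\bibitem[NT26]{NT26} A.~Nikolov and H.~Tang. Private online release of adaptive linear queries. arXiv:2611.05602, 2026.
\bibitem[PS22]{PS22} N.~Papernot and T.~Steinke. Hyperparameter tuning with R\'enyi differential privacy. In \emph{ICLR}, 2022.
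\end{thebibliography}

\appendix

\section{Preliminaries}

\paragraph{Notation.} For distributions $P,Q$, let $\HS_{\eps'}(P\|Q)=\sup_W\big(P(W)-e^{\eps'}Q(W)\big)$. An algorithm is $(\eps',\delta')$-DP if this quantity is at most $\delta'$ for its outputs on every ordered pair of neighbors. We write $P\approx_\eps Q$ if $e^{-\eps}Q\le P\le e^\eps Q$. If $L=\ln(dP/dQ)$, then
\[
\HS_{\eps'}(P\|Q)=\E_P(1-e^{\eps'-L})_+,
\]
and the R\'enyi divergence of order $1+\lambda$ is $\frac1\lambda\ln\E_Pe^{\lambda L}$. Neither quantity increases under post-processing.

The neighbor relation is any symmetric relation with at least one pair of distinct neighbors. The privacy of an unbounded interaction is the supremum over its finite prefixes. It therefore suffices to treat finite $m$ and finitely many operations, and then let $m\to\infty$. We assume that the decompositions below are chosen measurably in the history, which is automatic on countable spaces.

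\begin{lemma}[{\cite{KOV15,MV16}; see \cite[Lemma~A.1]{CL23}}]\label{lem:mix}
If $\calA$ is $(\eps,\delta)$-DP and $D^0,D^1$ are neighbors, then $\calA(D^b)\equiv(1-\delta)\bN^b+\delta\,\bE^b$ for some distributions $\bE^0,\bE^1$ and $\bN^0\approx_\eps\bN^1$.
\end{lemma}

Given a bit $b$, a \emph{noisy sign} is a variable $s\in\{\pm1\}$ that equals $+1$ with probability $u$ if $b=0$ and with probability $v$ if $b=1$. We abbreviate $\pm1$ to $\pm$ in indices.

\begin{lemma}[Randomized response~\cite{KOV15,MV16}]\label{lem:rr}
We have $\bB^0\approx_\eps\bB^1$ if and only if there are distributions $\bX^+,\bX^-$ with $\bB^0=u\bX^++v\bX^-$ and $\bB^1=v\bX^++u\bX^-$. In that case a sample from $\bB^b$ is a sample from $\bX^s$ for a noisy sign $s$.
\end{lemma}
\begin{proof}
The equations force $\bX^+=(u\bB^0-v\bB^1)/(u-v)$ and $\bX^-=(u\bB^1-v\bB^0)/(u-v)$. Both have total mass $1$, and both are nonnegative exactly when $\bB^0\approx_\eps\bB^1$.
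\end{proof}

The next lemma reduces all our upper bounds to the case $\gamma=0$.

\begin{lemma}[Removing the $\delta_i$]\label{lem:pure}
Fix an analyst and neighbors $D^0,D^1$. Suppose that call $i$ samples from $(1-\delta_i)\bN_i^b+\delta_i\bE_i^b$ on $D^b$, and that always $\prod_i(1-\delta_i)\ge1-\gamma$. Let $P^b$ be the law of the transcript, and let $\tilde P^b$ be its law when each call samples from $\bN^b_i$ instead. Then
\[
\HS_{\eps'}(P^0\|P^1)\le\gamma+(1-\gamma)\HS_{\eps'}(\tilde P^0\|\tilde P^1).
\]
\end{lemma}
\begin{proof}
Consider the full history, including the analyst's coins and all unpublished results. Its law is a product of conditional laws. The factor of call $i$ is at least $1-\delta_i$ times the corresponding factor in the modified experiment. Multiplying along a history and marginalizing gives $P^b\ge(1-\gamma)\tilde P^b$. Apply this to the complement of $W$ for $b=0$, and to $W$ for $b=1$. We get $P^0(W)\le\gamma+(1-\gamma)\tilde P^0(W)$ and $P^1(W)\ge(1-\gamma)\tilde P^1(W)$.
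\end{proof}

\section{Target Charging as a Guessing Game}\label{sec:game}

Algorithm~\ref{alg:game} describes a game between a player and the holder of a secret bit. An \emph{action} is a pair $z=(z_+,z_-)\in[0,1]^2$. In $\calZ_q$, the action with $z_\sigma=c_q$ and $z_{-\sigma}=a_q$ is called \emph{guessing $\sigma$}. A wrong guess is flagged with probability $a_q$ and a right guess with probability $c_q$. For $q\le\frac12$ only wrong guesses can be flagged, and for $q=\frac12$ all of them are.

\begin{algorithm2e}[ht]
\caption{The Guessing Game}\label{alg:game}
\DontPrintSemicolon
\KwIn{Secret bit $b$; action set $\calZ$; limits $\tau$ and $m$.}
\For{$n=1,\dots,m$}{
\textbf{Receive} an action $z\in\calZ$\;
Draw a fresh noisy sign $s_n$ and then a flag $f_n\sim\Ber(z_{s_n})$\;
\textbf{Publish} $(s_n,f_n)$\;
\lIf{$f_1+\dots+f_n=\tau$}{\textbf{Halt}}
}
\end{algorithm2e}

Let $T$ be the last round and let $S_n=s_1+\dots+s_n$. The player's \emph{view} consists of its coins and all published pairs. Only the signs have a conditional law that depends on $b$, so the likelihood ratio of the view is $e^{\eps S_T}$. From now on, probabilities refer to $b=0$ unless stated otherwise. The divergence $\HS_{\eps'}$ between the views under $b=0$ and $b=1$ is thus
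\begin{equation}\label{eq:value}
\E\,(1-e^{\eps'-\eps S_T})_+ .
\end{equation}
We call this the \emph{value} of the player's strategy.

\begin{lemma}[Extreme actions]\label{lem:dom}
Let $x\in[0,1]^2$.
\begin{enumerate}
\item If $x_++x_-\ge2q$, then $x$ is coordinatewise at least some convex combination of $\calZ_q$.
\item If $\min\{ux_++vx_-,\,vx_++ux_-\}\ge q$, then $x$ is coordinatewise at least some convex combination of $\calZ^*_q$.
\end{enumerate}
Conversely, each action of $\calZ_q$ or $\calZ_q^*$ satisfies the respective hypothesis.
\end{lemma}
\begin{proof}
Scale $x$ down until the hypothesis holds with equality. In the first case, $x$ then lies on the segment between $(c_q,a_q)$ and $(a_q,c_q)$. In the second case, assume by symmetry that $x_+\le x_-$. Then $x$ lies on the segment
\[
\{ux_++vx_-=q,\ 0\le x_+\le x_-\le1\}.
\]
One endpoint is $(q,q)$. The other is $(0,q/v)$ if $q\le v$ and $((q-v)/u,1)$ if $q\ge v$, and in both cases it equals $(c_{\hat q},a_{\hat q})$. These endpoints and their mirror images satisfy the hypotheses.
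\end{proof}

\begin{lemma}[Simulation]\label{lem:sim}
Fix an analyst and neighbors $D^0,D^1$, and let $\gamma=0$. A player who does not know $b$ can generate the transcript of Algorithm~\ref{alg:tct} on $D^b$ by playing the game. The action set is $\calZ_q$ for mean $q$-targets and $\calZ_q^*$ for $q$-targets. Each call uses at most one round, and each flag is accompanied by a hit.
\end{lemma}
\begin{proof}
Given a call $(\calA,\top)$, take $p,\bC,\bB^0,\bB^1$ from Definition~\ref{def:target} and $\bX^\pm$ from Lemma~\ref{lem:rr}. Put $x_\pm=\bX^\pm(\top)$, so that $\bB^0(\top)=ux_++vx_-$ and $\bB^1(\top)=vx_++ux_-$. By Lemma~\ref{lem:dom}, there is a random action whose mean $\bar z$ satisfies $\bar z\le x$.

With probability $p$, the player answers with a sample from $\bC$ and uses no round. Otherwise it plays the random action and receives $(s,f)$. Given $s$, the flag has law $\Ber(\bar z_s)$. The player answers with a sample from
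\[
\bX^s(\,\cdot\mid\top)\quad\text{if }f=1,\qquad\qquad
\frac{\bX^s-\bar z_s\,\bX^s(\,\cdot\mid\top)}{1-\bar z_s}\quad\text{if }f=0.
\]
The second measure is nonnegative because $\bar z_s\le x_s$, and each measure is well defined whenever its case has positive probability. Given $s$, the answer has law $\bX^s$. Its overall law is therefore $p\,\bC+(1-p)\bB^b$, as required.

The number of flags never exceeds the number of hits, and the number of rounds never exceeds the number of calls. So the game is still running whenever the player needs it. Once the simulated interaction ends, the player finishes the game arbitrarily.
\end{proof}

\begin{lemma}[Equivalence]\label{lem:equiv}
The privacy profile of Algorithm~\ref{alg:tct} is $\gamma+(1-\gamma)\,\mathrm{val}(\eps')$. Here $\mathrm{val}(\eps')$ is the largest value~\eqref{eq:value} in the game with action set $\calZ_q$ for mean $q$-targets, or $\calZ_q^*$ for $q$-targets.
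\end{lemma}
\begin{proof}
The upper bound follows from Lemmas~\ref{lem:pure} and~\ref{lem:sim} and post-processing.

For the lower bound, take an optimal strategy. We may assume that it is deterministic, since~\eqref{eq:value} is an average over the player's coins. Fix distinct neighbors $D^0,D^1$, and let $\beta(D)$ be $1$ if $D=D^1$ and $0$ otherwise. Let $\calA_z(D)$ run one round with action $z$ and bit $\beta(D)$, and output $(s,f)$. The set $\{f=1\}$ is a target of the required kind. Indeed, for neighbors with equal $\beta$ we take $p=1$, and for the others we take $p=0$ and use Lemma~\ref{lem:dom}.

The analyst follows the strategy, submitting $\calA_z$ for action $z$. The first call is modified so that, with probability $\gamma$, it outputs a special symbol that reveals $\beta(D)$. In that case the analyst stops. This call has $\delta_1=\gamma$, and all others have $\delta_i=0$. On $D^b$, the transcript is the special symbol for $b$ with probability $\gamma$, and the view of the player otherwise. The divergence is exactly $\gamma+(1-\gamma)\,\mathrm{val}(\eps')$.
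\end{proof}

\section{Solving the Game}\label{sec:solve}

We first express the value as a count of visits, by a discrete form of Tanaka's formula.

\begin{lemma}[Visits to a level]\label{lem:visits}
For any strategy and any integer $j\ge0$, the value at $\eps'=j\eps$ is
\[
(u-v)\sum_{n=0}^{m-1}\Pr[S_n=j,\ T>n].
\]
On $[j\eps,(j+1)\eps]$, the value is an affine function of $e^{\eps'}$.
\end{lemma}
\begin{proof}
Let $\phi(s)=(1-e^{(j-s)\eps})_+$. We claim that for all integers $s$,
\[
u\phi(s+1)+v\phi(s-1)-\phi(s)=(u-v)\mathbf 1\{s=j\}.
\]
For $s<j$ all terms vanish. For $s>j$ the claim follows from $ue^{-\eps}+ve^\eps=1$. For $s=j$ the left side is $u(1-e^{-\eps})=u-v$.

Since $\phi(0)=0$, we have $\phi(S_T)=\sum_{n<m}\mathbf 1\{T>n\}\big(\phi(S_{n+1})-\phi(S_n)\big)$. The sign $s_{n+1}$ is independent of the first $n$ rounds, so taking expectations gives the formula. The last statement holds because, for each integer $s$, the function $(1-e^{\eps'-\eps s})_+$ is affine in $e^{\eps'}$ on that interval.
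\end{proof}

\begin{lemma}[Card guessing]\label{lem:cards}
Let $0\le N\le n$ and $t\ge-1$ be integers, and let $\nu=\min\{N,n-N\}$. A deterministic guesser predicts each entry of a sequence in $\{\pm1\}^n$ from the earlier entries. Among the sequences with exactly $N$ entries $-1$, at most $\binom n{\min\{\nu,t\}}$ cause at most $t$ errors. Equality holds for a \emph{majority guesser}: one that, on these sequences, always names a sign at least as frequent as the other among the remaining entries.
\end{lemma}
\begin{proof}
The case $t=-1$ is trivial. If $t\ge\nu$, the bound is the total number of sequences. A majority guesser attains it, because each of its errors lowers the smaller of the two remaining counts by one, so it errs at most $\nu$ times.

For $0\le t<\nu$ we use induction on $n$. Either sign can come first, and afterwards the smaller count is at least $\nu-1\ge t$. The sequences whose first entry is guessed correctly contribute at most $\binom{n-1}t$, and the others contribute at most $\binom{n-1}{t-1}$. Both bounds are attained by a majority guesser, and their sum is $\binom nt$.
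\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
By Lemma~\ref{lem:equiv}, we must show that the game with action set $\calZ_q$ has largest value $F_q$. Fix a strategy, and let play continue after round $T$, so that guesses are defined in all $m$ rounds.

We draw the flags in advance. Let $A_1,A_2,\ldots\sim\Ber(a_q)$ and $C_1,C_2,\ldots\sim\Ber(c_q)$ be independent of each other and of the signs. Give the $i$th wrong guess the flag $A_i$ and the $i$th right guess the flag $C_i$. This does not change the law of the game. Condition on these variables and on the player's coins. The signs are still independent noisy signs, and each guess is now a deterministic function of the earlier signs.

Fix $j\ge0$. The event $S_n=j$ requires $n=j+2N$ with $N\ge0$, so fix such an $n<m$. If $w$ of the first $n$ guesses are wrong, then the number of flags in these rounds is
\[
\psi(w)=\sum_{i\le w}A_i+\sum_{i\le n-w}C_i .
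\]
Since $a_q=1$ or $c_q=0$, we have $\psi(w+1)-\psi(w)=A_{w+1}-C_{n-w}\ge0$. Hence $T>n$ if and only if $w\le t$, where $t$ is the largest index with $\psi(t)<\tau$, or $-1$ if there is none.

Each sign sequence with $S_n=j$ has exactly $N\le n/2$ entries $-1$ and has probability $u^{j+N}v^N$. By Lemma~\ref{lem:cards}, the conditional probability of $\{S_n=j,\ T>n\}$ is at most
\begin{equation}\label{eq:count}
u^{j+N}v^N\binom n{\min\{N,t\}}=u^{j+N}v^N\sum_{i=0}^N\left[\binom ni-\binom n{i-1}\right]\mathbf 1\{\psi(i)<\tau\}.
\end{equation}
The variable $\psi(i)$ has the law of $\Bin(i,a_q)+\Bin(n-i,c_q)$. Removing the conditioning and applying Lemma~\ref{lem:visits} bounds the value at $j\eps$ by $F_q(j\eps)$. By the last part of that lemma, the value is at most $F_q(\eps')$ for all $\eps'\ge0$.

For the matching lower bound, let $\eps'\in[j\eps,(j+1)\eps]$ and consider the strategy
\begin{equation}\label{eq:strategy}
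\text{guess $+1$ if the current sum $S$ is at most $j$, and guess $-1$ otherwise.}
\end{equation}
On a sequence with total $j$, the remaining entries sum to $j-S$. On a sequence with total $j+1$, they sum to $j+1-S$. In both cases~\eqref{eq:strategy} is a majority guesser, whatever the length of the sequence. So it attains~\eqref{eq:count} for every $n$, at both levels $j$ and $j+1$. Its value equals $F_q$ at both ends of the interval, and hence at $\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Consider the game with action set $\calZ_q^*$ at a moment when the current sum is $s$, and $t$ flags and $n$ rounds remain. By induction on $n$, the largest conditional expectation of $(1-e^{\eps'-\eps S_T})_+$ is $V_{t,n}(s)$: the recursion~\eqref{eq:V} lists the four outcomes of the next round. Lemma~\ref{lem:equiv} gives the profile.

The bound $F_{\hat q}\le G_q$ holds because $\calZ_{\hat q}\subseteq\calZ_q^*$. The bound $G_q\le F_q$ holds because every $q$-target is a mean $q$-target.

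Finally, the view in a game limited to $n$ rounds is a post-processing of the view in a longer game. So $V_{\tau,n}(0)$ is nondecreasing in $n$. The payoff lies in $[0,1]$, and stopping after round $n$ changes it only if $T>n$. Each round is flagged with conditional probability $uz_++vz_-\ge q$, so $\Pr[T>n]\le\Pr[\Bin(n,q)<\tau]$.
\end{proof}

\section{Analysis of \texttt{NotPrior} Targets}\label{sec:notprior}

\begin{proof}[Proof of Corollary~\ref{cor:notprior}]
Let $\calA$ be $(\eps,\delta)$-DP and let $\top$ contain all outcomes except $\bot$. We show that $\top$ is a mean $\frac12$-target. For a pair of neighbors, take $\bN^0,\bN^1$ from Lemma~\ref{lem:mix} and decompose them into $\bX^\pm$ by Lemma~\ref{lem:rr}. Let $\bC$ be the point mass on $\bot$, and let $p=\min\{\bX^+(\bot),\bX^-(\bot)\}$. If $p=1$, the $\bB^b$ are unconstrained and we are done. Otherwise put
\[
\tilde\bX^\pm=\frac{\bX^\pm-p\,\bC}{1-p},\qquad \bB^0=u\tilde\bX^++v\tilde\bX^-,\qquad \bB^1=v\tilde\bX^++u\tilde\bX^- .
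\]
Then $\bN^b=p\,\bC+(1-p)\bB^b$ and $\bB^0\approx_\eps\bB^1$. One of $\tilde\bX^\pm$ is supported on $\top$, so
\[
\bB^0(\top)+\bB^1(\top)=\tilde\bX^+(\top)+\tilde\bX^-(\top)\ge1 .
\]
The upper bound now follows from Theorem~\ref{thm:mean}. For $q=\frac12$, the probability in~\eqref{eq:F} is $\mathbf 1\{i<\tau\}$ and the inner sum telescopes.

For $z\in\calZ_{1/2}$, the algorithm $\calA_z$ of Lemma~\ref{lem:equiv} has two outcomes, and one of them is its target. When $\gamma>0$, we add the special symbols to the first target. The lower bound therefore uses only \NotPrior{} targets.
\end{proof}

\section{Analysis of Conditional Release with Revisions}\label{sec:revise}

\begin{proof}[Proof of Theorem~\ref{thm:revise}]
Additional operations cannot lower the profile, so only the upper bound is needed. By Lemmas~\ref{lem:mix} and~\ref{lem:pure}, we may assume that each stored result is drawn from $\bN^b$, where $\bN^0\approx_\eps\bN^1$. We extend the simulation of Lemma~\ref{lem:sim}. In each of the stated cases, the action set contains two guesses for which only a wrong guess can be flagged. For $\calZ^*_q$, this is because $q\le v$ implies $\hat q\le\frac12$.

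At a conditional release, the player takes $\bX^\pm$ from Lemma~\ref{lem:rr} and draws $Y^+\sim\bX^+$ and $Y^-\sim\bX^-$ with its own coins. The stored result can be realized as $Y^s$, where $s$ is a noisy sign independent of everything else. While the current target of this computation contains neither $Y^+$ nor $Y^-$, all its answers are $\bot$ whatever $s$ is. Thus $s$ has no effect on the interaction during this time, and we may defer drawing it.

Consider the first operation, either the release itself or a revision, whose target contains one of the two samples, say $Y^\sigma$. The player guesses $-\sigma$ and uses the sign of that round as $s$. It now knows the stored result and can answer this operation and all later revisions correctly. If the round is flagged, then $s=\sigma$, and the current operation is a hit.

Each conditional release therefore uses at most one round, and each flag is accompanied by a hit. As in Lemma~\ref{lem:sim}, the whole transcript is a post-processing of the player's view in the same game.
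\end{proof}

\section{Analysis of Private Selection}\label{sec:selection}

\begin{lemma}[Simulation of a selection]\label{lem:select}
Suppose that candidate $i\in[m]$ samples from $\bN_i^b$, where $\bN_i^0\approx_\eps\bN_i^1$. A player can generate the output of top-$k$ selection as follows. It fixes a string of $m$ guesses using only its own coins, and reads noisy signs until its $k$th wrong guess or the end of the string.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:rr}, the player can draw two triples $Y_i^+,Y_i^-$ for each candidate so that the result of candidate $i$ is $Y_i^{s_i}$, for independent noisy signs $s_i$. For each $i$, it guesses the sign whose triple has the lower score, with an arbitrary choice in case of a tie. It reads the signs in decreasing order of the rank of the other triple. This order does not depend on the signs.

If all signs are read, the output is known. Otherwise $k$ guesses were wrong. Each of these $k$ candidates obtained its higher triple, which outranks both triples of every unread candidate. So the $k$ best results are among those already read.
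\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:topk}]
Consider the game with action set $\calZ_{1/2}$, $\tau=k$, and a fixed string $g$ of guesses. Take a sequence of length $n$ with $N$ entries $-1$, of which $i$ are in positions where $g$ is $-1$. It causes $N+w_n-2i$ errors. By Lemma~\ref{lem:visits}, the value of the strategy $g$ is therefore $K_g$.

\emph{Part 1.} The upper bound follows from Lemmas~\ref{lem:mix}, \ref{lem:pure} and~\ref{lem:select}, since the value of a random string is an average of the values $K_g$.

For the lower bound, fix $g$ and let $\beta$ be as in Lemma~\ref{lem:equiv}. With probability $\delta_i$, candidate $i$ outputs the solution $\beta(D)$ with score $m+1$. Otherwise it draws a noisy sign $s_i$ for the bit $\beta(D)$ and outputs a fixed solution, with score $m+1-i$ if $s_i\ne g_i$ and score $0$ if $s_i=g_i$. This candidate is $(\eps,\delta_i)$-DP. With probability $\gamma$, the selection contains a score $m+1$ and reveals $\beta(D)$. Otherwise it identifies the first $k$ wrong guesses, or all wrong guesses if there are fewer, which is equivalent to the player's view. The divergence is $\gamma+(1-\gamma)K_g(\eps')$.

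\emph{Part 2.} A fixed string is a strategy, so $K_g\le F_{1/2}$. For $k=1$ the game continues only while all guesses are right. The guesses of strategy~\eqref{eq:strategy} then form a fixed string, and equality follows.

\emph{Part 3.} Insert the simulation of Lemma~\ref{lem:select} into the proof of Theorem~\ref{thm:revise}. It uses at most one round per candidate. It produces at most $k$ flags, and a $k$th flag can occur only in its last round. The game thus lasts as long as the simulation needs it.
\end{proof}

\section{Analysis with Adaptively Chosen Parameters}\label{sec:renyi}

\begin{proof}[Proof of Theorem~\ref{thm:renyi}]
For a round with parameter $\eps$, put
\[
\Lambda=ue^{\lambda\eps}+ve^{-\lambda\eps},\qquad h(z)=z_+ue^{\lambda\eps}+z_-ve^{-\lambda\eps},\qquad h_q=h(c_q,a_q).
\]
Direct expansion gives
\[
\Lambda-1=ve^{-\lambda\eps}(e^{\lambda\eps}-1)(e^{(\lambda+1)\eps}-1),\qquad h_q=ve^{-\lambda\eps}\big(a_q+c_qe^{(2\lambda+1)\eps}\big).
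\]
So a finite price satisfies $1-e^{-\kappa(\eps,q)}=(\Lambda-1)/h_q$, and the price is infinite exactly when $\Lambda-h_q\ge1$.

Since $a_q\ge c_q$, the minimum of $h$ on $\calZ_q$ is $h_q$. The minimum on $\calZ^*_q$ is $h_{\hat q}$. Indeed, $uc_{\hat q}+va_{\hat q}=q$ implies
\[
h(q,q)-h_{\hat q}=u(q-c_{\hat q})(e^{\lambda\eps}-e^{-\lambda\eps})\ge0 .
\]
For any action $z$ of the relevant set and the corresponding finite price $\kappa$, we conclude that
\begin{equation}\label{eq:super}
\E\,e^{\lambda\eps s-\kappa f}=\Lambda-(1-e^{-\kappa})h(z)\le1 .
\end{equation}

\emph{Part 1.} Let $\gamma=0$. The simulations above treat each call separately. They remain valid in a game where the player also chooses the parameter $\eps_n$ and the action set of each round, and stops when the simulated interaction does. For conditional releases and selections it uses $\calZ_{1/2}$. The log-likelihood ratio of the view is $L=\sum_n\eps_ns_n$.

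Let $\kappa_n$ be the price attached to round $n$. Every flag is matched by a separate hit of the same price, so $\sum_n\kappa_nf_n\le B$. By~\eqref{eq:super}, the process $\exp\big(\sum_{l\le n}(\lambda\eps_ls_l-\kappa_lf_l)\big)$ is a supermartingale that starts at $1$. Hence $\E e^{\lambda L}\le e^B$, which proves the R\'enyi bound. Markov's inequality gives $\HS_{\eps'}\le\Pr[L>\eps']\le e^{B-\lambda\eps'}$, and Lemma~\ref{lem:pure} extends this to $\gamma>0$.

\emph{Part 2.} The upper bound is Part~1 with $B$ equal to $\tau$ times the price. For the lower bound, let the player always guess $+1$. This strategy is realized by an analyst as in Lemma~\ref{lem:equiv}. Summing over the round of the $\tau$th flag gives
\[
\E e^{\lambda\eps S_T}\ge\sum_{n=\tau}^m\binom{n-1}{\tau-1}h_q^\tau(\Lambda-h_q)^{n-\tau}.
\]
As $m\to\infty$, the right side tends to $\big(h_q/(1-\Lambda+h_q)\big)^\tau=e^{\tau\kappa(\eps,q)}$ if $\Lambda-h_q<1$, and to $\infty$ otherwise. For $q$-targets, use the same strategy in $\calZ_{\hat q}\subseteq\calZ_q^*$.
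\end{proof}

\section{The Gaussian Limit}\label{sec:gauss}

\begin{proof}[Proof of Corollary~\ref{cor:gauss}]
Every action of $\calZ_q$ or $\calZ^*_q$ satisfies $2q\le z_++z_-\le q/v$. So each round is flagged with conditional probability between $e^{-\eps}q$ and $\min\{1,e^\eps q\}$. The number of flags in the first $n$ rounds is therefore stochastically bounded on both sides by binomial variables with these parameters. Put $n_0=\lceil\tau/q\rceil$. By Chebyshev's inequality, $T/n_0\to1$ in probability, uniformly over strategies.

The walk $\eps S_n$ has independent steps of mean $\eps(u-v)\sim\eps^2/2$ and variance $4uv\eps^2\sim\eps^2$, and $n_0\eps^2\to\mu^2$. By Kolmogorov's maximal inequality, $\eps(S_T-S_{n_0})\to0$ in probability. By the central limit theorem, $\eps S_T$ converges in law to a normal variable $L$ with mean $\mu^2/2$ and variance $\mu^2$, along any sequence of strategies. The payoff in~\eqref{eq:value} is bounded and continuous. Hence the values converge to $\E(1-e^{\eps'-L})_+$, which is the stated expression.

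For selection, apply this argument to fixed strings with $q=\frac12$ and $\tau=k$. A limit of at least $3k$ rounds is reached with probability tending to $0$.
\end{proof}

\end{document}
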